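\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\nin}{\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{The last new vertex remembers at most one bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the last vertex discovered by a random walk on a finite graph.
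We determine how strongly the law of $L$ can depend on the starting point:

\mn
\textbf{Theorem.}
\emph{For every connected graph there is a probability measure $\nu$ on its vertices
such that, for all vertices $u$ and $v$,}
\[
\pr_u(L=v)\leq 2\nu_v.
\]

\mn
The constant is best possible. The proof rests on an exact formula for the law of $L$,
valid for all reversible chains. The same formula shows that the last $k$ vertices carry at most
$\log_2k+O(1)$ bits about the start, and that on abelian Cayley graphs $L$ is
asymptotically uniform whenever the hitting time is negligible compared to the cover time.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Run a random walk on a connected $n$-vertex graph until it has seen every vertex, and let $L$
be the vertex it sees last. \emph{How much can the law of $L$ depend on where the walk began?}

On a cycle, famously, $L$ is uniform over the vertices other than the start.
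Graham asked which graphs have this property, and Lov\'asz and Winkler \cite{LW} showed that the
cycles and complete graphs are the only ones. (For digraphs see \cite{BHR}.)
Beyond this, the law of $L$ has been found in situations where the whole endgame of the
covering process can be described. Thus the last few vertices are asymptotically uniform on tori
of dimension at least three, by work of Belius \cite{Belius}, and on bounded degree
vertex-transitive graphs of diameter $o(\sqrt{n/\log n})$, by work of Berestycki, Hermon and Teyssier
\cite{BHT}. For wired planar domains, Louidor and Saglietti \cite{LS} recently identified the limit law of $L$.

For a general graph, or even a general vertex-transitive graph, we know of no earlier result
limiting the influence of the start to a bounded factor. There is such a limit, and it can be given exactly:

\begin{thm}\label{TBit}
For random walk on any connected graph, and more generally for any irreducible reversible
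Markov chain on a finite set $V$, there is a probability measure $\nu$ on $V$ with
\[
\pr_u(L=v)\leq 2\nu_v \qquad \forall u,v\in V.
\]
\end{thm}

\nin
Equivalently, $\sum_v\max_u\pr_u(L=v)\leq 2$. In particular, whatever the law of the starting
point, its mutual information with $L$ is at most one bit.
Every path shows that the 2 can't be improved, since a walk from one end finishes at the other.
Reversibility is essential: on a directed cycle $L$ determines the start.

Behind Theorem~\ref{TBit} is an exact formula.
For distinct $a,b\in V$, an \emph{$a$--$b$ crossing} is the chain started at $a$, conditioned to
reach $b$ before returning to $a$, and stopped at $b$. For $a,b\in A\subseteq V$ set
\[
q_A(a,b)=\pr(\mbox{an $a$--$b$ crossing visits every vertex of $A$}).
\]
This is symmetric in $a$ and $b$ (Observation~\ref{Rev}). Write $L_A$ for the last vertex of $A$
to be discovered and $T_v$ for the hitting time of $v$, and drop the subscript $A$ when $A=V$.

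\begin{thm}\label{TPair}
For any irreducible reversible chain and $A\subseteq V$ with $|A|\geq 2$,
\begin{equation}\label{sumq}
\sum_{\{a,b\}\subseteq A}q_A(a,b)=1,
\end{equation}
and, for all $u\in V$ and $a\in A$,
\begin{equation}\label{formula}
\pr_u(L_A=a)=\sum_{b\in A\sm\{a\}}q_A(a,b)\,\pr_u(T_b<T_a).
\end{equation}
\end{thm}

\nin
So $L$ can be sampled as follows. First choose two finalists according to $q$, \emph{without
looking at the start}. Then run an independent walk from the start and report the finalist that it
reaches second. The identity \eqref{sumq} may be regarded as a covering analogue of Foster's
theorem on effective resistances \cite{Foster}.

\mn
\emph{Proof of Theorem~\ref{TBit}.}
We may assume $|V|\geq 2$. Take $\nu_a=\frac12\sum_{b\neq a}q(a,b)$. This is a probability measure by \eqref{sumq}, and
\eqref{formula} gives the inequality. \qed

\mn

The freedom to vary $A$ lets us look further back. Let $L_j$ be the $j$th last vertex to be
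discovered (so $L_1=L$), and set
\[
m_k=\sum_{y\in V^k}\max_u\,\pr_u\big((L_1,\ldots,L_k)=y\big).
\]

\begin{thm}\label{TLastk}
For any irreducible reversible chain on $n$ states and $1\leq k<n$, we have $m_k<2ek$.
\end{thm}

\nin
Thus the last $k$ vertices, together with their order, carry at most $\log_2(2ek)$ bits about the start.
This is tight up to the constant, since a star with $k+1$ leaves has $m_k\geq k+1$.

We turn to the approximate form of Graham's question, asking when $L$ is \emph{nearly} uniform.
For a vertex-transitive graph the quantity
\[
\chi^2=n\sum_v\big(\pr_u(L=v)-1/n\big)^2
\]
doesn't depend on $u$, and the total variation distance of $L$ from uniform is at most $\chi/2$.
(For the relaxation, hitting and cover times $\trel,\thit,\tcov$, see ``Usage'' below.)

\begin{cor}\label{CTrans}
On any connected vertex-transitive graph, $\pr_u(L=v)\leq 2/n$ for all $u,v$, and
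\[
\chi^2\leq \min\{1,4\trel/n\}.
\]
\end{cor}

\nin
No assumption on the degree is needed here. For expanders the bound has the right order,
since $\pr_u(L=u)=0$ forces $\chi^2\geq 1/(n-1)$.
For bounded degree, $\trel$ is at most a constant times the square of the diameter
\cite[Chapter 13]{LP}, so $L$ is asymptotically uniform as soon as the diameter is $o(\sqrt n)$.

Slowly mixing graphs need a different argument, which again applies to general reversible chains.
Let $W$ be the stochastic matrix with $W(u,v)=\pr_u(L=v)$.

\begin{thm}\label{TSpec}
For any irreducible reversible chain on $n\geq 2$ states, the eigenvalues of $W$ are
$1,-w_1,\ldots,-w_{n-1}$, where the $w_i$ are real and nonnegative, $\sum w_i=1$, and
\[
\sum w_i^2\leq 4\,(\thit/\tcov)^{1/3}.
\]
\end{thm}

\begin{cor}\label{CAb}
If any two vertices of a connected graph are interchanged by some automorphism
(in particular, if it is a Cayley graph of an abelian group), then
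\[
\chi^2\leq 4\,(\thit/\tcov)^{1/3}.
\]
\end{cor}

\nin
\emph{Proof.}
Here $W$ is symmetric, so $1+\chi^2=\sum_{u,v}W(u,v)^2=\tr W^2=1+\sum w_i^2$.
(In an abelian Cayley graph, $z\mapsto u+v-z$ interchanges $u$ and $v$.) \qed

\mn

So for these graphs $L$ is asymptotically uniform whenever $\thit=o(\tcov)$, which is the condition
under which Aldous \cite{Aldous} showed that the cover time is concentrated.
Since the cycle is very far from satisfying this condition and still has a nearly uniform $L$,
one might guess that the condition is superfluous. In fact it can't be relaxed to
$\thit\leq\eps\tcov$ for any fixed $\eps$:

\begin{thm}\label{TEx}
For each $\eps>0$ there are a $c>0$ and arbitrarily large connected abelian Cayley graphs with
$\thit\leq\eps\tcov$ on which, from every start, $L$ has total variation distance at least $c$ from uniform.
\end{thm}

We have not been able to remove the symmetry assumption from Corollary~\ref{CAb}
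(the obstacle is explained at the end of Section~\ref{Bias}), though we expect a positive answer to:

\begin{question}
Does $\thit=o(\tcov)$ imply, for arbitrary reversible chains, that the laws of $L$ from any two
starting points are at total variation distance $o(1)$?
\end{question}

\nin
It would also be nice to know whether $m_k\leq k+1$ in general, as Theorem~\ref{TBit} shows for $k=1$.

\mn
\emph{Outline.}
Section~\ref{Prelim} records a few standard facts.
Theorem~\ref{TPair} and Corollary~\ref{CTrans} are proved in Section~\ref{Pairs}, and
Theorem~\ref{TLastk} in Section~\ref{Lastk}.
Section~\ref{Bias} proves Theorem~\ref{TSpec}.
The examples for Theorem~\ref{TEx} are given in Section~\ref{Thick}, which can be read on its own.

\mn
\emph{Usage.}
From now on $(X_t)_{t\geq 0}$ is an irreducible chain on a set $V$ of size $n\geq 2$,
with transition matrix $P$, reversible with respect to its stationary distribution $\pi$.
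The subscript in $\pr_u$ or $\E_u$ is the starting point, and $X_I=\{X_t:t\in I\}$. We set
\[
T_v=\min\{t\geq 0:X_t=v\},\qquad T_v^+=\min\{t\geq 1:X_t=v\},\qquad C=\max_vT_v,
\]
and
\[
\thit=\max_{u,v}\E_uT_v,\qquad \tcov=\max_u\E_uC,\qquad \trel=1/(1-\lambda_2),
\]
where $\lambda_2$ is the second largest eigenvalue of $P$.
Sums over $\{a,b\}$ run over unordered pairs of distinct vertices.
We write $d_{\mathrm{TV}}$ for total variation distance, and $\log$ is the natural logarithm.

\section{Preliminaries}\label{Prelim}

Everything in this section is standard; see \cite{AF,LP}. For distinct $a,b$ let
\[
\vp_{ab}(u)=\pr_u(T_b<T_a),\qquad \alpha(a,b)=\pr_a(T_b<T_a^+),\qquad R(a,b)=\E_aT_b+\E_bT_a.
\]
Thus $\vp_{ab}+\vp_{ba}=1$. The commute time identity \cite[Chapter 2]{AF} says
\begin{equation}\label{commute}
\pi_a\alpha(a,b)=\pi_b\alpha(b,a)=1/R(a,b),
\end{equation}
and conditioning on the first step gives
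\begin{equation}\label{Lphi}
(I-P)\vp_{ab}=\alpha(b,a)\mathbf 1_{\{b\}}-\alpha(a,b)\mathbf 1_{\{a\}}.
\end{equation}

\begin{obs}\label{Rev}
The reversal of an $a$--$b$ crossing has the law of a $b$--$a$ crossing.
In particular their vertex sets have the same law.
\end{obs}

\nin
[Indeed, if $a=v_0,v_1,\ldots,v_s=b$ is a walk whose interior avoids $a$ and $b$, then the crossing
follows it with probability $R(a,b)\pi_{v_0}\prod_iP(v_{i-1},v_i)$, by \eqref{commute}.
By reversibility this is unchanged when the walk is read backward.]

\begin{lemma}\label{MinP}
If $f(a)=0$ and $(I-P)f\geq 0$ on $V\sm\{a\}$, then $f\geq 0$.
In particular, if $f(a)=0$ and $(I-P)f=0$ on $V\sm\{a\}$, then $f=0$.
\end{lemma}

\nin
(Apply optional stopping at $T_a$ to the bounded supermartingale $f(X_{t\wedge T_a})$.)

Lastly we need the Dirichlet form
\[
\cE(f,g)=\sum_u\pi_u\,g(u)\,(I-P)f(u)=\tfrac12\sum_{u,v}\pi_uP(u,v)(f(u)-f(v))(g(u)-g(v)).
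\]
This is an inner product on functions modulo constants, and satisfies
\begin{equation}\label{Poincare}
\Var_\pi f\leq\trel\,\cE(f,f).
\end{equation}
From \eqref{commute} and \eqref{Lphi} we have, for any $g$,
\begin{equation}\label{repro}
\cE(\vp_{ab},g)=\frac{g(b)-g(a)}{R(a,b)}.
\end{equation}

\section{Proof of Theorem \ref{TPair}}\label{Pairs}

We begin, as do Lov\'asz and Winkler \cite{LW}, by comparing a walk with the walk obtained by deleting its
first vertex. The new point is that the discrepancy between the two is a crossing probability,
and is therefore symmetric.

Fix $a\in A$ and let
\[
h(u)=\pr_u(L_A=a)=\pr_u(X_{[0,T_a]}\supseteq A).
\]
Since $|A|\geq 2$, we have $h(a)=0$. For $u\neq a$ the Markov property gives
$Ph(u)=\pr_u(X_{[1,T_a]}\supseteq A)$, whence
\[
(I-P)h(u)=\pr_u\big(X_{[0,T_a]}\supseteq A,\ X_{[1,T_a]}\not\supseteq A\big).
\]
If $u\notin A$ this event is empty. If $u\in A\sm\{a\}$, it says that the walk reaches $a$ without
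returning to $u$ and sees all of $A$ on the way, so it has probability $\alpha(u,a)q_A(u,a)$.
In view of \eqref{Lphi}, the function
\[
f=h-\sum_{b\in A\sm\{a\}}q_A(b,a)\,\vp_{ab}
\]
thus satisfies $(I-P)f=0$ on $V\sm\{a\}$. It vanishes at $a$, so by Lemma~\ref{MinP} it vanishes everywhere.
Since $q_A(b,a)=q_A(a,b)$ by Observation~\ref{Rev}, this is \eqref{formula}.

Now sum \eqref{formula} over $a\in A$. The left side becomes 1. On the right, the pair $\{a,b\}$
contributes $q_A(a,b)(\vp_{ab}(u)+\vp_{ba}(u))=q_A(a,b)$, and we have \eqref{sumq}. \qed

\mn
\emph{Example.}
On the $n$-cycle, only a crossing between neighbors can see every vertex. It does so when it goes the
long way around, which happens with probability $1/n$. So for $u\neq a$, \eqref{formula} and gambler's ruin give
\[
\pr_u(L=a)=\frac1n\big(\vp_{a,a+1}(u)+\vp_{a,a-1}(u)\big)=\frac1n\cdot\frac n{n-1},
\]
as they should.

\mn
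\emph{Proof of Corollary~\ref{CTrans}.}
By transitivity and \eqref{sumq}, $\sum_{b\neq a}q(a,b)=2/n$ for every $a$.
So $0\leq W(u,a)\leq 2/n$, which also gives $\chi^2\leq 1$.

Transitivity also implies that the columns of $W$ are permutations of one another. Each therefore
has mean $1/n$, and
\[
\chi^2=\sum_{u,v}\big(W(u,v)-1/n\big)^2=n^2\Var_\pi W(\cdot,a).
\]
By \eqref{Poincare}, \eqref{repro} and \eqref{commute},
\[
\Var_\pi\vp_{ab}\leq\trel/R(a,b)\leq\trel/n.
\]
So \eqref{formula} and the triangle inequality bound the standard deviation of $W(\cdot,a)$ by
$(2/n)\sqrt{\trel/n}$, and the corollary follows. \qed

\section{Proof of Theorem \ref{TLastk}}\label{Lastk}

The plan is to bound each $m_j$ by the total probability of crossings that miss exactly $j-1$ vertices,
and then apply \eqref{sumq} to a random $A$. (The second step is the sampling device of
Clarkson and Shor \cite{CS}.)

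For $U\subseteq V$ and distinct $b,c\notin U$, let $\rho(b,c;U)$ be the probability that the vertex set of a
$b$--$c$ crossing is exactly $V\sm U$. This is symmetric in $b$ and $c$, and for $b,c\in A$,
\begin{equation}\label{qrho}
q_A(b,c)=\sum\{\rho(b,c;U):U\cap A=\emptyset\}.
\end{equation}

\begin{claim}\label{CRho}
If $|U|\leq n-2$ and $b\notin U$, then for every $u$,
\[
\pr_u(X_{[0,T_b]}=V\sm U)\leq\sum_{c\notin U\cup\{b\}}\rho(b,c;U).
\]
\end{claim}

\begin{proof}
Call the left side $h(u)$. Then $h$ vanishes on $U\cup\{b\}$, and in particular $(I-P)h\leq 0$ on $U$.
For $u\notin U\cup\{b\}$ we find, as in Section~\ref{Pairs}, that
\[
(I-P)h(u)=\pr_u\big(X_{[0,T_b]}=V\sm U,\ X_{[1,T_b]}\neq V\sm U\big)=\alpha(u,b)\rho(b,u;U).
\]
So, by \eqref{Lphi}, the function $f=\sum_c\rho(b,c;U)\vp_{bc}-h$ has $f(b)=0$ and
$(I-P)f\geq 0$ on $V\sm\{b\}$. Lemma~\ref{MinP} gives $f\geq 0$, and the claim follows since $\vp_{bc}\leq 1$.
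\end{proof}

Let $1\leq j<n$, let $y_1,\ldots,y_j$ be distinct, and put $b=y_j$ and $U=\{y_1,\ldots,y_{j-1}\}$.
By the strong Markov property at $T_b$,
\[
\pr_u\big((L_1,\ldots,L_j)=y\big)=\pr_u(X_{[0,T_b]}=V\sm U)\;\pr_b(T_{y_{j-1}}<\cdots<T_{y_1}).
\]
The last factor doesn't involve $u$, and sums to 1 over the orderings of $U$. So Claim~\ref{CRho} gives
\begin{equation}\label{mj}
m_j\leq 2\sum_{|U|=j-1}\ \sum_{\{b,c\}\subseteq V\sm U}\rho(b,c;U).
\end{equation}

Now let $A$ contain each vertex independently with probability $p=1/k$.
For $U,b,c$ as in \eqref{mj}, the probability that $A$ contains $b$ and $c$ and misses $U$ is $p^2(1-p)^{j-1}$.
So \eqref{mj}, \eqref{qrho} and \eqref{sumq} yield
\begin{equation}\label{sample}
\sum_{j=1}^{n-1}p^2(1-p)^{j-1}m_j\leq 2\,\E\sum_{\{b,c\}\subseteq A}q_A(b,c)=2\,\pr(|A|\geq 2).
\end{equation}

The sequence $(m_j)$ is nondecreasing, since a maximum of sums is at most the sum of the maxima.
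The left side of \eqref{sample} is therefore at least
\[
m_k\big[p(1-p)^{k-1}-p(1-p)^{n-1}\big].
\]
Also $m_k\leq n$ (replace the maximum over $u$ by a sum), so $m_kp(1-p)^{n-1}\leq\pr(|A|=1)$. Altogether,
\[
m_k\,p(1-p)^{k-1}\leq 2\,\pr(|A|\geq 2)+\pr(|A|=1)\leq 2,
\]
which proves the theorem, since $(1-1/k)^{k-1}>1/e$. \qed

\section{Bias}\label{Bias}

This section proves Theorem~\ref{TSpec}. For $|A|\geq 2$ and $f:V\to\mathbb R$, write $W_Af(u)=\E_uf(L_A)$.
Then \eqref{formula} reads
\[
W_Af=\sum_{\{a,b\}\subseteq A}q_A(a,b)\big[f(b)+(f(a)-f(b))\vp_{ab}\big],
\]
and \eqref{repro} gives
\begin{equation}\label{negative}
\cE(W_Af,g)=-\sum_{\{a,b\}\subseteq A}\frac{q_A(a,b)}{R(a,b)}\,(f(a)-f(b))(g(a)-g(b)).
\end{equation}
So $W$ fixes the constants, and its action on functions modulo constants is self-adjoint and negative
semidefinite with respect to $\cE$. Its eigenvalues thus have the stated form,
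and $\sum w_i=1$ because $W$ has zero diagonal.

It remains to bound $\sum w_i^2$. Define the \emph{bias} of a pair $\{x,y\}$ to be
\[
\beta(x,y)=\E_x\vp_{xy}(L)-\E_y\vp_{xy}(L)\qquad(=\beta(y,x)).
\]
This measures the tendency of $L$ to lie on the far side from the start.
Since the $a$th column of $W$ is $\sum_bq(a,b)\vp_{ab}$, we have
\[
\tr W^2=\sum_a\sum_{b\neq a}q(a,b)\,\E_a\vp_{ab}(L)=\sum_{\{a,b\}}q(a,b)\big[1+\beta(a,b)\big].
\]
So, by \eqref{sumq}, $\sum w_i^2$ is an average of biases, and it is enough to show:

\begin{lemma}\label{LBias}
For all distinct $x,y$, $\ \beta(x,y)\leq 4(\thit/\tcov)^{1/3}$.
\end{lemma}

\nin
\emph{Preview.}
A walk from $y$ is a trip from $y$ to $x$ followed by a walk from $x$, and we would like to hide this
trip among the many later commutes between $x$ and $y$. We can't do this directly, because the trip
changes the parity of the number of crossings. But \emph{two} such trips can be hidden, since
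Observation~\ref{Rev} lets us read one of their crossings backward. And \eqref{negative} says that a second
trip moves $\E\vp_{xy}(L)$ in the same direction as the first, so hiding two is enough.

\begin{proof}[Proof of Lemma~\ref{LBias}]
Put $\eta=\thit/\tcov$. As $\beta\leq 1$, we may assume $\eta\leq 1/64$.
Write $\vp=\vp_{xy}$, and agree that $\vp(L_\emptyset)=0$. We first note that
\begin{equation}\label{mono}
\E_y\vp(L_A)\leq\E_x\vp(L_A)\qquad\forall A\subseteq V.
\end{equation}
[For $|A|\leq 1$ the two sides are equal. Otherwise, by \eqref{repro}, the left side minus the right is
$R(x,y)\,\cE(W_A\vp,\vp)$, which is at most zero by \eqref{negative}.]

A \emph{forward trip} is the chain started at $x$ and stopped at $T_y$. A \emph{backward trip} is the
same with $x$ and $y$ exchanged. Let $S_{i,j}$ be the union of the vertex sets of $i$ forward and $j$ backward
trips, all independent. For $S\subseteq V$ let
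\[
g(S)=\E_x\vp(L_{V\sm S})\in[0,1].
\]

Suppose the chain is at $x$ at a stopping time $\tau$, and $S\cup X_{[0,\tau]}\neq V$. Then
$L_{V\sm S}$ is the last vertex of $V\sm(S\cup X_{[0,\tau]})$ to be discovered after $\tau$.
Using this for the chain started at $y$, with $\tau=T_x$, and then using \eqref{mono}, we get
\begin{equation}\label{one}
\E g(S\cup S_{0,1})\leq\E_y\vp(L_{V\sm S})\leq g(S).
\end{equation}
Using it for the chain started at $x$, with $\tau$ the end of the $j$th commute to $y$ and back, we get
\begin{equation}\label{many}
0\leq g(S)-\E g(S\cup S_{j,j})\leq\pr(S\cup S_{j,j}=V).
\end{equation}

Let $k\geq 2$. Two applications of \eqref{one} and one of \eqref{many} give
\[
\E_y\vp(L)\geq\E g(S_{0,1})\geq\E g(S_{0,2})\geq\E g(S_{k-1,k+1}).
\]
Since $\E_x\vp(L)=g(\emptyset)$, another application of \eqref{many} gives
\begin{equation}\label{twoterms}
\beta(x,y)\leq d_{\mathrm{TV}}(S_{k,k},S_{k-1,k+1})+\pr(S_{k,k}=V).
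\end{equation}
We will show
\begin{equation}\label{TV}
d_{\mathrm{TV}}(S_{k,k},S_{k-1,k+1})\leq(k-1)^{-1/2}
\end{equation}
and
\begin{equation}\label{early}
\pr(S_{k,k}=V)\leq 4k\eta.
\end{equation}
These finish the proof: with $k=1+\lceil(8\eta)^{-2/3}\rceil$, they bound the right side of \eqref{twoterms} by
$2\eta^{1/3}+\eta^{1/3}+8\eta\leq 4\eta^{1/3}$.

\mn
\emph{Proof of \eqref{TV}.}
A forward trip consists of a geometric number of \emph{loops at $x$} (excursions from $x$ conditioned to
avoid $y$) followed by an $x$--$y$ crossing, and these ingredients are independent. The same holds for backward trips,
with $x$ and $y$ exchanged. By Observation~\ref{Rev}, the vertex set of a crossing has the same law in either direction.
So $S_{i,j}$ is distributed as the union of the vertex sets of $i+j$ crossings, $N_i$ loops at $x$ and $N_j'$ loops at $y$,
where $N_i$ and $N_j'$ are negative binomial and everything is independent.

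The two sets in \eqref{TV} use the same number of crossings, so their distance is at most
\[
d_{\mathrm{TV}}(N_{k-1},N_k)+d_{\mathrm{TV}}(N'_k,N'_{k+1}).
\]
Let $\Gamma_i$ be a sum of $i$ independent exponentials of mean 1. Then $N_i$ may be generated as a Poisson variable
with random mean $(\alpha(x,y)^{-1}-1)\Gamma_i$, and similarly for $N'_i$.
The density of $\Gamma_{i+1}$ with respect to $\Gamma_i$ is $t\mapsto t/i$, so
\[
d_{\mathrm{TV}}(N_i,N_{i+1})\leq d_{\mathrm{TV}}(\Gamma_i,\Gamma_{i+1})=\tfrac12\E|\Gamma_i/i-1|\leq\frac1{2\sqrt i}.
\]
The same bound holds for $N'$, and \eqref{TV} follows.

\mn
\emph{Proof of \eqref{early}.}
Let $p=\pr(S_{k,k}=V)$, which we may assume is positive. Cut the chain started at $x$ into blocks of $k$ commutes.
The blocks are i.i.d., each has expected length $kR(x,y)\leq 2k\thit$, and each covers $V$ with probability $p$.
So Wald's identity gives $\E_xC\leq 2k\thit/p$. On the other hand, $\E_xC\geq\tcov-\thit\geq\tcov/2$.
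\end{proof}

\nin
\emph{Remark.}
Transitivity alone doesn't make $W$ symmetric, and without symmetry small eigenvalues don't imply uniformity.
For example, on an even cycle whose edge resistances alternate between 1 and 2, the measure $q$ sits on the edges and is
proportional to resistance. One finds that $\sum w_i^2=O(1/n)$, although by \eqref{formula} the numbers $nW(u,a)$, $a\neq u$,
spread over the interval $[2/3,4/3]$. This is the reason for the hypothesis of Corollary~\ref{CAb}.

\section{Thick cycles}\label{Thick}

Here we prove Theorem~\ref{TEx}. Fix $\gamma=\eps/2$ and $K=4/\gamma$, let $m$ be large, and set
$\ell=\lfloor\gamma m\log m\rfloor$. Asymptotic notation refers to $m\to\infty$.
Our graph has vertex set $\mathbb Z_{8\ell}\times\mathbb Z_m$, with $(i,s)$ adjacent to $(j,t)$ whenever $i-j=\pm1$.
This is an abelian Cayley graph with $n=8\ell m$. Call the two coordinates the \emph{site} and the \emph{label}.
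The site performs simple random walk on a cycle, and the labels at times $1,2,\ldots$ are uniform and
independent of each other and of the sites.

To hit $(j,t)$, the walk can reach site $j$ and then keep returning there until the label is right, so
$\thit\leq 16\ell^2+8\ell m$. Feige \cite{Feige} showed that every connected $n$-vertex graph has
$\tcov\geq(1-o(1))n\log n$, which here is at least $(1-o(1))16\ell m\log m$.
Thus $\thit/\tcov\leq\gamma+o(1)<\eps$.

Start the walk at site 0 and cut it into \emph{legs}. Each leg begins at one of the sites $0,2\ell,4\ell,6\ell$
and ends on first reaching a different one of these. Say a leg is \emph{heavy} if it makes at least $K\ell$ visits to
every site within distance $\ell$ of its initial site, and \emph{light} if it makes at most $K\ell/8$ visits to its initial site.

\begin{claim}\label{CLegs}
There is a $\delta=\delta(K)>0$ such that, for large $m$, a leg is heavy with probability at least $\delta$, and
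light with probability at least $\delta$.
\end{claim}

\begin{proof}
Suppose the leg begins at 0. An excursion from 0 reaches $\pm2\ell$ with probability $1/(2\ell)$, so
the leg is light with probability $1-e^{-K/16}+o(1)$.

Let $M=\lceil(24K+2000)\ell\rceil$. The first $M$ excursions all avoid $\pm2\ell$ with probability
$(1-1/(2\ell))^M$, which is bounded away from zero. It is enough to show that, given this, the leg is heavy with probability
at least $1/2$.

Let $Z_j$ count the steps from $j$ to $j+1$ in these $M$ conditioned excursions. Then $Z_0$ is binomial, and is at least $M/3$
with probability $1-o(1)$. With $\psi(j)=1-j/(2\ell)$, the conditioned walk steps from $j>0$ to $j\pm1$ with probabilities
proportional to $\psi(j\pm1)$. So, as usual for upcrossing counts, $(Z_j)$ is a branching process: $Z_j$ is a sum of $Z_{j-1}$
independent geometric variables with mean $\psi(j+1)/\psi(j-1)\leq 1$ and variance at most 2.
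The product of the first $j$ of these means is
\[
\mu_j=\psi(j)\psi(j+1)/\psi(1),
\]
which lies in $[1/4,1]$ for $j<\ell$.

Given $Z_0$, the martingale $(Z_j/\mu_j)_{j<\ell}$ therefore has final variance at most $32\ell Z_0$.
If $Z_0\geq M/3$, Kolmogorov's inequality bounds the probability that it drops below $Z_0/2$ by
$128\ell/Z_0<1/5$. If it doesn't, then $Z_j\geq M/24\geq K\ell$ for all $j<\ell$.
The same applies to the negative sites, and site 0 has at least $M$ visits. So the conditional probability that the leg is heavy
is at least $3/5-o(1)$.
\end{proof}

\nin
\emph{Proof of Theorem~\ref{TEx}.}
Let $A$ be the set of vertices with sites in $(3\ell,5\ell)$, and let $h(u)=\pr_u(L\in A)$.
Start the walk at a vertex $x$ with site 0, let $\tau$ be the end of the first leg, and let $L'$ be the last vertex discovered by
$(X_{\tau+t})_{t\geq0}$, regarded as a fresh walk. The first leg avoids $A$, so $L'\in A$ implies $L=L'$. Hence
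\begin{equation}\label{gap}
h(x)-\E_xh(X_\tau)=\pr_x(L\in A,\ L'\notin A).
\end{equation}

Consider the event that the first four legs are
\[
0\xrightarrow{\ \text{heavy}\ }2\ell\xrightarrow{\ \text{heavy}\ }4\ell
\xrightarrow{\ \text{light}\ }6\ell\xrightarrow{\ \text{heavy}\ }4\ell
\]
and the fifth is heavy. The site sequences of the legs are i.i.d.\ up to rotation, and by reflection the direction of a leg is
independent of whether it is heavy or light. So this event has probability at least $\delta^5/16$.

Condition on any sequence of sites for which it occurs. With probability $1-o(1)$ the labels have the following two properties.
First, each of the four heavy legs visits every \emph{vertex} whose site is within distance $\ell$ of that leg's initial site;
the failure probability here is at most $4n(1-1/m)^{K\ell-1}=m^{-2+o(1)}$.
Second, some vertex with site $4\ell$ is still undiscovered at the end of the fourth leg. This holds because that site has by then had at most
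$\frac12m\log m+1$ visits, too few to collect $m$ coupons.

When both properties hold, the walk has at the end of the fourth leg seen all of $V\sm A$ but not all of $A$, so $L\in A$.
Moreover, legs two through five cover $A$ without visiting site 0, so $L'\notin A$.

Thus the right side of \eqref{gap} is at least $\delta^5/20$ for large $m$, and there is a $y$ with $h(x)-h(y)\geq\delta^5/20$.
From one of $x,y$, then, $L$ is at distance at least $\delta^5/40$ from uniform. By transitivity this distance is the same from every start. \qed

\end{document}
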